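\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gs}{g_{\bar S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\title{Singular spectral data for $U(p,q)$-Higgs bundles}
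\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the connected components of every fibre of the $U(p,q)$ Hitchin map. For all spectral curves, reduced or not, which do not contain the zero section, we give a closed formula for the dimension of each component when $p=q$, and prove flatness when $p\neq q$. When such a curve is integral we also count the irreducible components.
\end{abstract}
\maketitle

Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$. Schaposnik \cite{Sc} encoded a $U(m,m)$-Higgs bundle with smooth spectral curve by a curve $\bar S$, a line bundle on it and a divisor $D$. The general Hitchin fibre is therefore a disjoint union of Jacobians indexed by $D$. General fibres in other signatures were described by Pe\'on-Nieto \cite{Pe} and by Fr\"uh and Pe\'on-Nieto \cite{FP}, and everywhere regular Higgs fields were studied in \cite{GP,HM}. For arbitrary spectral curves there are equivalences with categories of sheaves \cite{LP,FP}, but these do not by themselves give the dimension or the components of a fibre. The results on dimension that we know of concern reduced curves, as in \cite{Po} and in the flatness theorem of Hameister and Leslie over the anisotropic locus \cite{HL}, or maximal Toledo invariant, where \cite{CL} applies. Here we treat singular and non-reduced curves, in all degrees and signatures.

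\begin{definition}
A $U(p,q)$-Higgs bundle $V$ consists of vector bundles $W_1,W_2$ of ranks $p,q$ on $\Sigma$ and maps $\beta:W_2\to W_1K$ and $\gamma:W_1\to W_2K$. Morphisms and subobjects respect the decomposition $W_1\oplus W_2$, and stability is measured by the slope of $W_1\oplus W_2$.
\end{definition}

We fix $1\le p\le q$ and degrees $d_i=\deg W_i$, and put
\[\mu=\frac{d_1+d_2}{p+q},\qquad \tau=2\,\frac{qd_1-pd_2}{p+q},\qquad M=d_2-d_1+2p(g-1).\]
We assume $|\tau|\le 2p(g-1)$, since otherwise there are no semistable objects \cite{BGG}. Their moduli space $\CM$ has a proper Hitchin map $h:\CM\to\CA=\bigoplus_{i=1}^pH^0(\Sigma,K^{2i})$ \cite{Sm}, defined by
\[\det(\xi-\beta\gamma)=f=\xi^p+a_1\xi^{p-1}+\dots+a_p.\]
The curve $\bar S=\{f=0\}$ in the total space of $K^2$ has arithmetic genus $\gs=(2p^2-p)(g-1)+1$. All polynomials below are monic, with $i$-th coefficient in $H^0(\Sigma,K^{2i})$. We write $[\,\cdot\,]$ for the divisor of a section or of a torsion sheaf.

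Suppose that $a_p\neq0$. For $0\le D\le[a_p]$, let $\bar D=[a_p]-D$ and define the \emph{excess}
\begin{equation}\label{excess}
e(a,D)=\max_{P^2\mid f}\Big\{\deg\min\big(D,\bar D,[P(0)]\big)-(2g-2)\deg P\Big\}.
\end{equation}
The minimum of divisors is taken pointwise. The polynomial $P=1$ is allowed, so $e(a,D)\ge0$. We also define divisors $\Delta_1\ge\dots\ge\Delta_p\geq0$ with sum $[a_p]$. Their multiplicities $\lambda_i$ at $x\in\Sigma$ are determined, with $a_0=1$, by
\begin{equation}\label{newton}
\sum_{i=1}^p\min(\lambda_i,n)=\min_{0\le i\le p}\big\{\ord_xa_i+n(p-i)\big\}\qquad(n=0,1,2,\dots).
\end{equation}
Thus $\lambda$ is conjugate to the partition formed by the increments of the right hand side.

The spectral data are set up in Section \ref{data}. Their dimension is computed in Section \ref{invariants} and their irreducible components are counted in Section \ref{integral}. In Section \ref{moduli} we deduce the main result.

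\medskip
\noindent\textbf{Theorem \ref{main}.} {\itshape Let $a\in\CA$ be arbitrary.
\begin{enumerate}
\item[(i)] If $p<q$ or $a_p=0$, then $h^{-1}(a)$ is non-empty and connected. If $p=q$ and $a_p\neq0$, it has exactly one connected component $\CF(a,D)=\{[\det\gamma]=D\}$ for each divisor $0\le D\le[a_p]$ of degree $M$.
\item[(ii)] In the latter case, $\dim\CF(a,D)=\gs+e(a,D)$.
\item[(iii)] If moreover $\bar S$ is integral, $\CF(a,D)$ has pure dimension $\gs$. It has as many irreducible components as there are decompositions $D=D_1+\dots+D_p$ with $0\le D_i\le\Delta_i$.
\item[(iv)] If $p<q$, then $h$ is flat over $\{a_p\neq0\}$, and its fibres there are irreducible whenever $\bar S$ is integral.
\end{enumerate}}
\medskip

When $a_p$ has simple zeros, the excess vanishes and the decomposition in (iii) is unique, in agreement with \cite{Sc}. In general, different connected components of one fibre can have different dimensions.

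Two questions are not settled here. For $a_p=0$ we find the exact dimension only when $p=q$ and $|\tau|>(p-1)(2g-2)$. For the other values of $\tau$ with $p=q\geq 2$ we prove that it exceeds $\gs$ (Proposition \ref{degenerate}). We also do not count irreducible components over non-integral curves. The group $SU(p,q)$ is treated in Section \ref{su}.

\section{\texorpdfstring{SPECTRAL DATA FOR $U(p,q)$-HIGGS BUNDLES}{Spectral data for U(p,q)-Higgs bundles}}\label{data}

Let $\pi:X\to\Sigma$ be the total space of $L=K^2$, and identify $\Sigma$ with the zero section $Z$. A \emph{spectral sheaf} is a pure one-dimensional sheaf $E$ on $X$ whose support, counted with multiplicities, is $\bar S$. Direct image identifies spectral sheaves with pairs $(W,\phi:W\to WL)$ of characteristic polynomial $f$ \cite{BNR,Si}. If $a_p\neq0$, then
\[Q=E|_Z=\operatorname{coker}(\phi:WL^{-1}\to W)\]
is a torsion sheaf on $\Sigma$ with $[Q]=[a_p]$.

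\begin{proposition}\label{corr}
Let $a_p\neq0$. The groupoid of $U(p,q)$-Higgs bundles, semistable or not, with degrees $d_1,d_2$ and polynomial $f$ is equivalent to that of quadruples $(E,T,U,u)$, where
\begin{itemize}
\item $E$ is a spectral sheaf with $\deg\pi_*E=d_1$;
\item $T$ is a subsheaf of $Q=E|_Z$;
\item $U$ is a vector bundle of rank $q-p$ and degree $M-\deg[T]$;
\item $u:UK^{-1}\to Q/T$ is any homomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E$ correspond to $(W_1,\phi=\beta\gamma)$. The composite $W_1K^{-2}\to W_2K^{-1}\to W_1$ is injective, so $\beta$ is injective on the saturation $W'$ of $\gamma(W_1K^{-2})$ in $W_2K^{-1}$. Put $T=\beta(W')/\phi(W_1K^{-2})$ and $UK^{-1}=W_2K^{-1}/W'$. Then $\beta$ induces a map $u:UK^{-1}\to W_1/\beta(W')=Q/T$, and
\[W_2K^{-1}\cong W_1\times_{Q/T}UK^{-1}.\]
Conversely, for any quadruple this fibre product is a subsheaf of $W_1\oplus UK^{-1}$ of full rank, hence a vector bundle of rank $q$. Take $\beta$ to be the first projection and $\gamma=(\phi,0)$. The two constructions are mutually inverse, and $d_2=d_1-2p(g-1)+\deg[T]+\deg U$.
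\end{proof}

We denote by $\FF(a,D)$ the stack of pairs $(E,T)$ as above with $[T]=D$, and write $\bar T=Q/T$.

\begin{remark}
For $p=q$ one has $U=0$ and $[T]=[\det\gamma]$. If $\bar S$ is smooth, the stalks of $Q$ are cyclic, so $T$ is determined by $D$ and one recovers the triples of \cite{Sc}. Proposition \ref{corr} is an explicit form of the correspondences in \cite{LP,FP}. Its case $T=0$ is dual to the description by extensions in \cite{FP}.
\end{remark}

For two objects $V,V'$ of any ranks, $\Ext^i(V,V')$ is the hypercohomology of the complex
\[W_1^*W_1'\oplus W_2^*W_2'\longrightarrow W_1^*W_2'K\oplus W_2^*W_1'K\]
given by the commutator with the Higgs fields \cite{GK}. Let $\chi(V,V')$ be its Euler characteristic, and let $V^\dagger$ be obtained from $V$ by interchanging $(W_1,\gamma)$ and $(W_2,\beta)$. Serre duality and Riemann--Roch give
\begin{equation}\label{duality}
\Ext^2(V,V')=\Hom(V',V^\dagger)^*,\qquad\chi(V,V)=\chi(V,V^\dagger)=-(\rk V)^2(g-1).
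\end{equation}

Let $\FM$ be the stack of all $U(p,q)$-Higgs bundles of degrees $d_1,d_2$. Locally on the smooth stack of pairs $(W_1,W_2)$, the space of Higgs fields is the kernel of a map of vector bundles. So $\FM$ is locally the zero locus of a section of a vector bundle on a smooth stack, with expected dimension $v=(p+q)^2(g-1)$. It is smooth of that dimension where $\Ext^2(V,V)=0$. Since $\dim\CA=(2p^2+p)(g-1)$, every irreducible component of every fibre of $\FM\to\CA$ has dimension at least
\begin{equation}\label{expected}
v-\dim\CA=\gs-1+r^2(g-1)+4pr(g-1),\qquad r=q-p.
\end{equation}

\section{THE ASSOCIATED INVARIANTS}\label{invariants}

Throughout this section $a_p\neq0$. We begin with a local isotropy statement. Its proof adapts the reduction to a Borel subgroup by which the global nilpotent cone is shown to be Lagrangian \cite{Gi}.

\begin{lemma}\label{isotropy}
Let $\Bbbk\supset\C$ be an algebraically closed field, let $R=\Bbbk[[z]]\subset R'=\Bbbk[[s]]$ with $z=s^l$, and let $\theta\in\fg=\mathfrak{gl}_n(R)$ have its eigenvalues in $R'$. Let $\mathcal D$ be a $\Bbbk$-vector space of $\C$-linear derivations of $R'$ which preserve $R$ and kill these eigenvalues. Denote by $H$ the torsion submodule of $\fg/[\fg,\theta]$.
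\begin{enumerate}
\item[(a)] The classes of $\partial\theta$, for $\partial\in\mathcal D$, form a subspace of $H$ of dimension at most $\frac12\dim H$.
\item[(b)] Suppose that each $\partial$ acts on power series in $s$ coefficientwise, and that $\theta(0)$ has complex entries. Then the dimension is at most $\frac12\dim zH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=0$ in case (a) and $i=1$ in case (b). Let $\Lambda$ be the saturation of $[\fg,\theta]$ in $\fg$, so that $H=\Lambda/[\fg,\theta]$. On $z^i\Lambda$ define the alternating form
\[\omega([Y,\theta],[Y',\theta])=\operatorname{Res}\,z^{-i}\tr(\theta[Y,Y'])\,dz,\qquad Y,Y'\in\fg[z^{-1}].\]
Since $\tr(\theta[Y,Y'])=\tr(Y[Y',\theta])$, this is independent of the choice of $Y$ and $Y'$, even if they are taken over $\Bbbk((s))$.

The element $[Y,\theta]$ is in the radical exactly when $\tr(Y\Lambda)\subset R$. As $\Lambda$ is a direct summand of $\fg$, this means that $Y$ differs from an element of $\fg$ by a matrix orthogonal to $\Lambda$, that is, by a matrix commuting with $\theta$. So the radical is $z^i\Lambda\cap[\fg,\theta]$, and $\omega$ is a symplectic form on $z^iH$.

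Write $\theta=A\theta_0A^{-1}$, with $A\in GL_n(\Bbbk((s)))$ and $\theta_0$ in Jordan form. Then $\partial\theta_0=0$, so $\partial\theta=[Y,\theta]$ with $Y=(\partial A)A^{-1}$. Hence $\partial\theta\in z^i\Lambda$. It remains to show that these elements are mutually orthogonal.

In case (b) we may assume that $\theta(0)$ is upper triangular. By the Iwasawa and Bruhat decompositions, $A=A_1wB$, where $A_1\in GL_n(R')$ is upper triangular modulo $s$, $w$ is a permutation matrix and $B$ is upper triangular. Put $Y_1=(\partial A_1)A_1^{-1}$, and define $Y',Y_1'$ in the same way from a second derivation $\partial'$. The matrices $\theta$, $Y-Y_1$ and $Y'-Y_1'$ all become upper triangular after conjugation by $(A_1w)^{-1}$. Thus $\tr(\theta[Y-Y_1,Y'-Y_1'])=0$, or
\[\tr(\theta[Y,Y'])=\tr(Y_1\partial'\theta)-\tr(Y_1'\partial\theta)-\tr(\theta[Y_1,Y_1']).\]
The right hand side lies in $R'$, which proves (a). In case (b) it vanishes at $s=0$, because $\partial\theta$ and $\partial'\theta$ vanish there and $\theta,Y_1,Y_1'$ are upper triangular there. This proves (b).
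\end{proof}

Let $T$ be a torsion sheaf with stalk $T_x=\bigoplus\CO_x/t^{\alpha_i}$, where $t$ is a local parameter and $\alpha_1\ge\alpha_2\ge\cdots$. The order of its $j$-th Fitting ideal at $x$ is $s_j(T_x)=\sum_{i>j}\alpha_i$. We put
\[n(T_x)=\sum_{j\ge1}s_j(T_x),\qquad n(T)=\sum_xn(T_x).\]
Then $\dim\End T=\deg[T]+2n(T)$, and the variety of composition series of $T_x$ has dimension $n(T_x)$ \cite{Sp}.

The invariant factors of $\phi$ over the function field of $\Sigma$ are polynomials $f_1,f_2,\dots$ with $f_{i+1}\mid f_i$ and $f=\prod f_i$. The next bound holds for any line bundle $L$ in place of $K^2$, with $\gs-1=p(g-1)+\binom p2\deg L$. We shall need this generality in Section \ref{integral}.

\begin{proposition}\label{strata}
The locus in $\FF(a,D)$ on which the $f_i$ and the isomorphism classes of $T$ and $\bar T$ are fixed has dimension at most
\[\gs-1+(2g-2)\sum_i(i-1)\deg f_i-n(T)-n(\bar T).\]
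\end{proposition}

\begin{proof}
Composition series of $T_x$ and $\bar T_x$ combine into one of $Q_x$. So for a given $E$, the choices of $T$ form a variety of dimension at most $n(Q)-n(T)-n(\bar T)$. Put $c=\sum(2i-1)\deg f_i$. It suffices to show that a smooth irreducible locally closed substack $\mathfrak Y$ of the stack of spectral sheaves, on which the $f_i$ and $Q$ are constant, satisfies
\begin{equation}\label{Ybound}
\dim\mathfrak Y\le c(g-1)+\tbinom p2\deg L-n(Q).
\end{equation}

Let $\Bbbk$ be the algebraic closure of the function field of a smooth chart of $\mathfrak Y$, and let $E$ be the resulting sheaf on $X_\Bbbk$. A derivation $\partial\in\operatorname{Der}_\C(\Bbbk)$ acts on the structure sheaf of $X_\Bbbk$. Its Kodaira--Spencer class $\kappa(\partial)\in\Ext^1(E,E)$ is the obstruction to lifting this action to $E$. We have $\dim\mathfrak Y=\rk\kappa-\dim\End E$.

The direct images of $\mathcal{E}nd(E)$ and $\mathcal{E}xt^1(E,E)$ are the kernel $\mathcal C$ and the cokernel $\mathcal N$ of $\operatorname{ad}\phi:W^*W\to W^*WL$. Both have rank $c$, and there is an exact sequence
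\[0\to H^1(\mathcal C)\to\Ext^1(E,E)\to H^0(\mathcal N)\to0.\]
Let $H$ be the torsion of $\mathcal N$. The trace pairing gives $\mathcal N/H\cong\mathcal C^*L$, and comparing degrees yields
\begin{equation}\label{length}
\dim H=(p^2-c)\deg L+2\deg\mathcal C.
\end{equation}

Decompose $H=\bigoplus H_y$ over the closed points $y$ of $\bar S_\Bbbk$. Suppose that the completed stalk $\hat E_y$ is written as a free module over the power series in one local coordinate, and that the other coordinate, defined over $\C$, acts by a matrix $\theta$. Then $\Ext^1(\hat E_y,\hat E_y)=\fg/[\fg,\theta]$, and the image of $\kappa(\partial)$ is the class of $\partial\theta$, up to sign. We choose the coordinates in two different ways.

If $y\notin Z$, let $z$ be a local parameter on $\Sigma_\Bbbk$ and let $\theta$ be multiplication by $\xi$. When $y$ is defined over $\C$, we choose $z$ over $\C$. Then $\partial$ acts coefficientwise and the eigenvalues lie in some $\C[[s]]$. When $y$ is not defined over $\C$, the reduced curve is \'etale over $\Sigma_\Bbbk$ at $y$, so the eigenvalues lie in $\Bbbk[[z]]$. They are algebraic over $\C(\Sigma)$, hence killed by $\partial$. In both cases Lemma \ref{isotropy}(a) applies.

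If $y=x\in Z$, then $x$ is a zero of $a_p$ and is defined over $\C$. Here we take $z=\xi$, and let $\theta$ be multiplication by a local parameter $t$ of $\Sigma$. The module $\hat E_x$ is free over $\Bbbk[[\xi]]$, and the characteristic polynomial of $\theta$ is the Weierstrass polynomial of $f$ in $t$, which is defined over $\C$. The matrix $\theta(0)$ is the nilpotent action of $t$ on $Q_x$, and we put it in Jordan form. So Lemma \ref{isotropy}(b) applies. As $E$ is generically isomorphic to $\bigoplus\CO/f_i$, the rank of $\fg/[\fg,\theta]$ over $\Bbbk[[\xi]]$ is $c_x=\sum(2i-1)\ord_xf_i(0)$. Reducing modulo $\xi$ gives
\[\dim H_x-\dim\xi H_x=\dim\End Q_x-c_x.\]

Thus the image of $\kappa$ in $H^0(\mathcal N)$ lies in $H$, and we have bounded its projection to each $H_y$. Since $\sum_xc_x=c\deg L$, we obtain
\[\dim\mathfrak Y\le-\chi(\mathcal C)+\tfrac12\big(\dim H-\dim\End Q+c\deg L\big).\]
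Now substitute \eqref{length}, together with $-\chi(\mathcal C)=c(g-1)-\deg\mathcal C$ and $\dim\End Q=p\deg L+2n(Q)$. The result is \eqref{Ybound}.
\end{proof}

We return to $L=K^2$. The excess appears when this bound is maximised.

\begin{proposition}\label{upper}
One has $\dim\FF(a,D)\le\gs-1+e(a,D)$.
\end{proposition}

\begin{proof}
Consider one of the loci of Proposition \ref{strata}, and put $P=f_2f_4f_6\cdots$. Then $P^2\mid f$. Fix $x\in\Sigma$ and let $\sigma_j=\sum_{i>j}\ord_xf_i(0)$. The minors of size $p-j$ of $\xi-\phi$ are divisible by the monic polynomial $f_{j+1}f_{j+2}\cdots$, so $s_j(Q_x)\ge\sigma_j$. The inclusion $\operatorname{Fitt}_i(T)\operatorname{Fitt}_j(\bar T)\subset\operatorname{Fitt}_{i+j}(Q)$ then gives
\[s_i(T_x)+s_j(\bar T_x)\ge\sigma_{i+j}\qquad(i,j\ge0).\]
Write $n_x=n(T_x)+n(\bar T_x)$, $\sigma'=\sigma_1+\sigma_3+\cdots$ and $\sigma''=\sigma_2+\sigma_4+\cdots$. Sum the inequality over $(i,j)=(k-1,k)$, over $(k,k-1)$, and over $(k,k)$, for $k\ge1$. We get
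\[D_x+n_x\ge\sigma',\qquad\bar D_x+n_x\ge\sigma',\qquad n_x\ge\sigma''.\]
Since $\sigma'-\sigma''=\ord_xP(0)$, it follows that
\[\tfrac12(\sigma'+\sigma'')-n_x\le\min\big(D_x,\bar D_x,\ord_xP(0)\big)-\tfrac12\ord_xP(0).\]
Sum over $x$, using $\deg[f_i(0)]=(4g-4)\deg f_i$. The left hand side becomes the bound of Proposition \ref{strata} minus $\gs-1$. The right hand side becomes the term of \eqref{excess} indexed by $P$.
\end{proof}

For $p=q$ and $\deg D=M$, let $\CF(a,D)\subset h^{-1}(a)$ be the open and closed subset where $[\det\gamma]=D$. The bound is attained in this subset, whatever the degrees.

\begin{proposition}\label{dimension}
One has $\dim\CF(a,D)=\gs+e(a,D)$.
\end{proposition}

\begin{proof}
Stable objects have automorphism group $\C^*$, so by Proposition \ref{upper} they depend on at most $\gs+e(a,D)$ parameters. The stable summands of a polystable object give a factorisation of $f$ and a decomposition of $D$, for which there are finitely many possibilities. Both the arithmetic genus and the excess are superadditive under such decompositions. For the excess, one sees this by multiplying the polynomials $P$. Hence $\dim\CF(a,D)\le\gs+e(a,D)$.

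For the converse, write $f=P^2P'$ and $w=\deg\min(D,\bar D,[P(0)])$. We must show that the dimension is at least $\gs+w-(2g-2)\deg P$.

\emph{Reduction to general $P$ and $P'$.} Deform $(P,P')$ to a general pair along a curve. After a base change, we can follow each zero of $P(0)$ and of $P'(0)$ along the deformation. Among the zeros of $P(0)$ which tend to $x$, give multiplicity $1$ to $w_x=\min(D_x,\bar D_x,\ord_xP(0))$ of them. Give the others multiplicity $0$ or $2$, and the zeros of $P'(0)$ multiplicity $0$ or $1$, so that the total is $D_x$. To do so, take the smaller values if $w_x=D_x$ and the larger values if $w_x=\bar D_x$. Otherwise use $0\le D_x-w_x\le\ord_xP'(0)$.

This deforms $D$ and preserves $w$. The map $(h,[\det\gamma])$ is proper over $\{a_p\neq0\}\times S^M\Sigma$, so its fibre dimension is upper semicontinuous. By Bertini's theorem we may therefore assume that $C_1=\{P=0\}$ and $C_2=\{P'=0\}$ are smooth and irreducible or empty, and that $C_1+C_2+Z$ has normal crossings.

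\emph{The family.} Consider extensions $0\to E_1\to E\to E_2\to0$, where $E_1$ is a rank two bundle on $C_1$ and $E_2$ is a line bundle on $C_2$. Up to trivialising some lines, the extension class is a choice of a vector $v_z\in E_1|_z$ at each node $z\in C_1\cap C_2$. The subsheaf $T$ is a choice of a line in the fibre of $E_1$ at each of $w$ points. These data determine distinct objects of $\FF(a,D)$, and form a stack of dimension
\[4(g_{C_1}-1)+(g_{C_2}-1)+2C_1\cdot C_2+w=\gs-1+w-(2g-2)\deg P,\]
where terms for an empty curve are omitted. It is irreducible once the degrees of $E_1$ and $E_2$ are fixed. So it suffices to find one stable member.

\emph{Stability.} Let $0\to V_1\to V\to V_2\to0$ be the corresponding sequence of Higgs bundles. The two summands of $V_1$ are the direct images of $E_1$ and of a twisted Hecke modification of $E_1$. Every rank two bundle of the right degree occurs in either role, so for a general choice both are stable. Then $V_1$ is stable. The object $V_2$ is always stable. This settles the cases $P=1$ and $P'=1$.

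Otherwise there are at least four nodes. Put $\epsilon=\deg-\mu\rk$. Moving one unit of degree from $E_2$ to $E_1$ changes $\epsilon(V_1)$ by $2$, so we may arrange that $-2\le\epsilon(V_1)<0$. Then $\epsilon(V_2)=-\epsilon(V_1)\le2$, and every non-zero subobject of $V_1$ has $\epsilon<0$.

Take all $v_z\neq0$, and suppose that $V'\subset V$ is a non-zero proper saturated subobject with $\epsilon(V')\ge0$. Its image in $V_2$ is non-zero, and $V'\cap V_1$ is the saturated subobject $V_N$ defined by a subbundle $N\subset E_1$ of rank $0$ or $1$. At a node where $v_z\notin N|_z$, the extension $E/N$ does not split, so the image of $V'$ in $V_2$ has colength at least $2$ there. Hence $N$ must be a line subbundle containing all the $v_z$, with $\epsilon(V_N)\ge\epsilon(V_1)$.

Suppose two distinct line subbundles $N,N'$ satisfy this last inequality and agree at $l$ nodes. The injection $V_N\oplus V_{N'}\to V_1$ gives $2\epsilon(V_1)\le\epsilon(V_1)-2l$, so $l\le1$. Thus at most one such $N$ contains the first two vectors $v_z$. Choosing the third outside it makes $V$ stable.
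\end{proof}

\begin{remark}
Take $p=q=2$, $f=(\xi-b)^2$ and $D=[b]$, where $b$ has simple zeros. Then $e(a,D)=2g-2$. The family above consists of the rank two parabolic bundles on $\Sigma$ with flags at the zeros of $b$. Its moduli space has dimension $8g-7$, whereas $\gs=6g-5$.
\end{remark}

\section{INTEGRAL SPECTRAL CURVES}\label{integral}

The count in this section reduces to a local one. Viewing $t$ as an operator on a $\C[[\xi]]$-lattice turns the local problem into one about parahoric affine Springer fibres, whose points over finite fields were counted by Kivinen and Tsai \cite{KT}. The partition \eqref{newton} is the integral approximation of the Newton point used by Chi \cite{Ch}; see also \cite{He}. We claim no novelty for the local numbers, but we give a direct proof over $\C$ using the methods of \cite{AIK,Re}.

We use three facts. The compactified Jacobians of a flat family of integral projective curves on a smooth surface form a flat family of irreducible varieties, of dimension the arithmetic genus \cite{AIK}. For such a curve $C$ and $j\ge2g_C-1$, the Abel map from $\operatorname{Hilb}^jC$ to the compactified Jacobian is a $\mathbb P^{j-g_C}$-bundle \cite{AK}. The ideals of colength $i>0$ in $\C[[t,\xi]]$ form a variety of dimension $i-1$ \cite{Br}.

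\begin{proposition}\label{count}
Let $\bar S$ be integral and $a_p\neq0$. The number $\nu$ of irreducible components of $\FF(a,D)$ of dimension $\gs-1$ equals the number of decompositions $D=\sum D_i$ with $0\le D_i\le\Delta_i$.
\end{proposition}

\begin{proof}
We allow any twist $L$. By Proposition \ref{strata}, $\dim\FF(a,D)\le\gs-1$. Tensoring $E$ by line bundles shows that $\nu$ does not depend on $d_1$. Replacing $D_i$ by $\Delta_i-D_i$, we may count decompositions of $\bar D$ instead of $D$.

\emph{Step 1: localisation.} Let $H_{i,k}$ be the projective scheme of pairs of ideals $\xi I\subset I'\subset I$ in $\C[[t,\xi]]$, where $I$ has colength $i$ and $I/I'$ has length $k$. Let $H_{i,k}(f)$ be the closed subset where $I'$ contains the germ of $f$ at a given $x\in Z$.

For $j\ge2\gs-1$, consider the scheme of pairs of ideal sheaves $I(-Z)\subset I'\subset I$ on $\bar S$, where $I$ has colength $j$ and $[I/I']=\bar D$. By the Abel map, it has dimension at most $j$, and exactly $\nu$ components of dimension $j$. Taking $\bar D=kx$ and adding $j-i$ general points shows that $\dim H_{i,k}(f)\le i$. Apply this to an integral spectral curve, of any rank and twist, with multiplicity at least $i+k$ at $x$. Then $H_{i,k}(f)=H_{i,k}$, so $\dim H_{i,k}\le i$.

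Let $\nu_k(f,x)$ be the number of pairs $(i,Y)$, where $Y$ is an $i$-dimensional component of $H_{i,k}$ contained in $H_{i,k}(f)$. Stratify the scheme of pairs $(I,I')$ by the colengths of $I$ at the singular points and at the points of $\bar D$. A positive colength at a singular point outside $\bar D$ makes the dimension less than $j$, and the remaining smooth points contribute an irreducible symmetric product. Letting $j$ grow, we find
\[\nu=\prod_x\nu_{\bar D_x}(f,x),\]
and only $i\le2\gs-1$ contribute to each factor. So we may assume that $\bar D=kx$. We must show that $\nu_k(f,x)$ counts the integer solutions of $\sum k_i=k$ with $0\le k_i\le\lambda_i$.

\emph{Step 2: deformation.} Twist $L$ by a large effective divisor avoiding $x$. This keeps the curve integral and does not change the germ of $f$ at $x$. Consider the affine space of polynomials $f'$ whose coefficients satisfy $\ord_xa'_i\ge\lambda_p+\dots+\lambda_{p-i+1}$. By \eqref{newton} it contains $f$. Let $B\ni f$ be the open subset where the curve $C_{f'}=\{f'=0\}$ is integral and has the same partition $\lambda$ at $x$. By Hensel's lemma, a general $f'\in B$ factors as $\prod(\xi-b_i)$, with distinct $b_i\in\C[[t]]$ of order $\lambda_i$.

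We claim that $\nu_k(f,x)=\nu_k(f',x)$ for general $f'\in B$. Each of the finitely many conditions $Y\subset H_{i,k}(f')$ is closed in $f'$, so $\nu_k(f,x)\ge\nu_k(f',x)$.

For the other inequality, let $\rho:\tilde X\to X$ be obtained by blowing up the point $x$ of $Z$, and then of its successive strict transforms, $\lambda_1$ times in all. The right hand side of \eqref{newton} is the order of $f$ along the $n$-th exceptional curve. Therefore $\rho^*C_{f'}=\tilde C_{f'}+\Theta$, with an exceptional divisor $\Theta$ independent of $f'\in B$. The integral curves $\tilde C_{f'}$ form a flat family and avoid the point $\tilde x$ of the strict transform $\tilde Z$ above $x$.

The functor $E\mapsto\rho^*E$ is an open embedding into the stack of pure sheaves with support $\tilde C_{f'}+\Theta$ (compare \cite{Yu}). Indeed, a sheaf supported on a curve is pure exactly when it has a two-term locally free resolution, and $\mathbf L\rho^*$ is fully faithful. The image is defined by the open condition that the counit $\mathbf L\rho^*\mathbf R\rho_*\to\mathrm{id}$ be an isomorphism. Moreover $\rho^*E|_{\tilde Z}=Q$.

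A pure sheaf with support $\tilde C_{f'}+\Theta$ is canonically an extension of a rank one torsion-free sheaf $F$ on $\tilde C_{f'}$ by a pure sheaf $G$ with support $\Theta$. Near $\tilde x$ it equals $G$. Here $\Hom(F,G)=\Ext^2(F,G)=0$ and $\dim\Ext^1(F,G)=\tilde C_{f'}\cdot\Theta$.

Let $\mathfrak G$ run over the irreducible components of the stack of sheaves $G$ with a length $k$ quotient of $G|_{\tilde Z}$. These do not depend on $f'$. Let $\mathfrak J\to B$ be the stack of sheaves $F$ of the complementary degree. The extensions form a vector bundle $\mathfrak V$ over $\mathfrak J\times\mathfrak G$, and $\mathfrak V\to B$ is flat with irreducible fibres of constant dimension. Pullbacks from $X$ form an open substack $\mathfrak V^\circ$.

It follows that $\nu_k(f',x)$ is the number of $\mathfrak G$ for which this dimension is $\gs-1$ and $f'$ lies in the image of $\mathfrak V^\circ$. That image is open, by flatness. So $\nu_k(f,x)\le\nu_k(f',x)$ for general $f'$, and the claim follows.

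\emph{Step 3: the split case.} We may now assume that $f=\prod(\xi-b_i)$ over $O=\C[[t]]$, with $\ord b_i=\lambda_i$. Let $\xi$ act on $\C((t))^p$ by $\operatorname{diag}(b_i)$, and let $\mathcal X$ be the set of pairs of $O$-lattices $\xi F\subset F'\subset F$ with $\dim F/F'=k$. The group $\mathbb Z^p$ acts freely on $\mathcal X$ by diagonal powers of $t$. One fundamental domain $\mathcal X_0$ consists of the pairs for which every coordinate projection of $F$ is $O$.

Let $C\to\bar S$ normalise the points above $x$. This lowers the genus by $\delta=\sum_{i<j}\ord(b_i-b_j)$. Send $E$ to the $\CO_C$-module it generates, and stratify $\FF(a,D)$ by the colength of $E$ in that module. Each stratum is a fibre bundle, with connected structure group, over the irreducible stack of rank one torsion-free sheaves of some fixed degree on $C$. The fibres together make up $\mathcal X_0$. So $\nu$ is the number of $\delta$-dimensional components of $\mathcal X_0$.

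A second fundamental domain $\mathcal X_1$, piecewise isomorphic to $\mathcal X_0$, consists of the pairs for which the graded pieces of $F$ along the coordinate flag are $O$. Those of $F'$ are then $t^{k_i}O$, with $0\le k_i\le\lambda_i$ and $\sum k_i=k$. Fix the $k_i$, and fix the intersections $F_0,F_0'$ of the two lattices with the span $\Pi$ of the first $i-1$ basis vectors. The next intersections are $F_0+O(e_i+y)$ and $F_0'+O(t^{k_i}e_i+y')$, where $(y,y')$ is any element of the kernel of
\[\begin{pmatrix}-t^{k_i}&1\\ \xi&-b_it^{-k_i}\end{pmatrix}\quad\text{acting on }\ \Pi/F_0\oplus\Pi/F_0'.\]
This matrix preserves $F_0\oplus F_0'$ and has determinant $\prod_{j<i}(b_i-b_j)$. Its kernel therefore has dimension $\sum_{j<i}\ord(b_i-b_j)$. Hence $\mathcal X_1$ is a disjoint union of iterated vector bundles of dimension $\delta$, one for each $(k_i)$.
\end{proof}

\section{\texorpdfstring{THE MODULI SPACE $\CM_{U(p,q)}$}{The moduli space of U(p,q)-Higgs bundles}}\label{moduli}

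Bradlow, Garc\'ia-Prada, Gothen and Heinloth proved that $\CM$ is connected \cite[Theorem 5.1]{BGGH}. To pass from general fibres to special ones we need the following consequence. The dimension count in its proof is modelled on that of Crawley-Boevey \cite{CB}.

\begin{lemma}\label{irred}
If $(p,q)\neq(1,1)$, then $\CM$ is irreducible.
\end{lemma}

\begin{proof}
We show that the semistable $V$ with $\Ext^2(V,V)\ne0$ form a locus of dimension at most $v-2$ in $\FM$. The semistable stack is then a local complete intersection which is smooth in codimension one. It is therefore normal and, being connected, irreducible.

We work in the abelian category of semistable objects of slope $\mu$. Call $\{S,S^\dagger\}$ the \emph{class} of a stable object $S$. For stable $S,S'$ we have $\chi(S,S')\le0$. This follows from \eqref{duality} if they are in the same class, and otherwise $\Hom(S,S')=\Ext^2(S,S')=0$.

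Filter $V=V_0\supset V_1\supset\dots\supset0$ so that each $G_i=V_{i-1}/V_i\neq0$ is the largest polystable quotient of $V_{i-1}$ whose summands lie in some one class. Let $j>i$ be the next index with the same class. Restriction to $V_{j-1}$ embeds $\Ext^2(G_i,V_i)^*=\Hom(V_i,G_i^\dagger)$ in $\Hom(G_j,G_i^\dagger)$, so
\[\dim\Ext^2(G_i,V_i)\le\tfrac12(\dim\End G_i+\dim\End G_j).\]
If there is no such $j$, this group vanishes. For fixed $G_i$ belonging to $l$ classes, the objects $V$ thus form a locus of dimension at most
\[\sum_i\big(\dim\Ext^2(G_i,V_i)-\chi(G_i,V_i)-\dim\End G_i\big)\le-l-\sum_{i<j}\chi(G_i,G_j).\]

A stable $S$ of rank $n$ depends on $m_S+1$ parameters, where $m_S=n^2(g-1)$ if $S\not\cong S^\dagger$. If $S\cong S^\dagger$, then $W_1=W_2$ and $\beta=\gamma$ define an ordinary stable Higgs bundle of rank $n/2$, so $m_S=\frac12n^2(g-1)+1$. In both cases $m_S\le-\chi(S,S)$.

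List the Jordan--H\"older factors $S_1,S_2,\dots$ of $V$ in the order of the filtration. Then $v=-\sum_{i,j}\chi(S_i,S_j)$. When the factors vary, the dimension of our locus therefore falls short of $v$ by at least
\begin{equation}\label{codim}
-\sum_{i\ge j}\chi(S_i,S_j)-\sum_{\text{classes}}m_S.
\end{equation}
If $\Hom(V,V^\dagger)\neq0$, then either two factors lie in the same class, or some factor $S$ is isomorphic to $S^\dagger$. In the first case \eqref{codim} is at least $2(g-1)$. In the second, Riemann--Roch gives $\chi(S,S')=\chi(S',S)=-n\rk(S')(g-1)$ for all $S'$, where $n=\rk S$ is even. Then \eqref{codim} is at least $\frac12n^2(g-1)-1+n(p+q-n)(g-1)$, which is at least $2$ because $p+q>2$.
\end{proof}

\begin{theorem}\label{main}
Let $a\in\CA$ be arbitrary.
\begin{enumerate}
\item[(i)] If $p<q$ or $a_p=0$, then $h^{-1}(a)$ is non-empty and connected. If $p=q$ and $a_p\neq0$, it has exactly one connected component $\CF(a,D)$ for each divisor $0\le D\le[a_p]$ of degree $M$.
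\item[(ii)] In the latter case, $\dim\CF(a,D)=\gs+e(a,D)$.
\item[(iii)] If moreover $\bar S$ is integral, $\CF(a,D)$ has pure dimension $\gs$. It has as many irreducible components as there are decompositions $D=D_1+\dots+D_p$ with $0\le D_i\le\Delta_i$.
\item[(iv)] If $p<q$, then $h$ is flat over $\{a_p\neq0\}$, and its fibres there are irreducible whenever $\bar S$ is integral.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Proposition \ref{dimension}. In (iii) there are no non-zero proper saturated subobjects, so every object is stable. Purity follows from (ii) and \eqref{expected}, and the count from Proposition \ref{count}.

\emph{Surjectivity for $p<q$.} Let $a$ be general. In Proposition \ref{corr}, take $T=0$ and $u$ surjective. The pairs $(U,u)$ form an irreducible stack, in which every bundle of the right rank and degree occurs as $U$, and every one occurs as $U'=\ker\beta=(\ker u)K$. So both can be taken stable. A proper saturated subobject of $V$ either lies in $U'$, or has as quotient a quotient of $U$. Since
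\[\deg U-r\mu=2p(g-1)-\tau\ge0,\qquad\deg U'-r\mu=-2p(g-1)-\tau\le0,\]
the object $V$ is semistable. As $h$ is proper, it is surjective.

\emph{Proof of (iv).} By Proposition \ref{corr}, the fibre of $\FM\to\CA$ is stratified by $D=[T]$. The stratum of $D$ is parametrised by a vector bundle of rank $r\deg\bar D$ over the product of $\FF(a,D)$ and the stack of bundles $U$. By Proposition \ref{upper} and \eqref{expected}, its dimension is at most
\[v-\dim\CA+e(a,D)-r\deg D.\]
From \eqref{excess} we have $e(a,0)=0$, and $e(a,D)<\deg D$ for $D\neq0$. So the fibre has pure dimension $v-\dim\CA$, and the stratum $D=0$ is dense in it.

The local equations of $\FM$, together with the equations of the fibre, thus form a regular sequence. Hence $\FM\to\CA$ is flat over $\{a_p\neq0\}$. The space $\CM$ is obtained from the semistable locus by taking invariants under a reductive group. Invariants form a direct summand, so $h$ is flat there too. If $\bar S$ is integral, then $\FF(a,0)$ is irreducible by \cite{AIK}. So the fibre of $\FM$ is irreducible, and so is the image $h^{-1}(a)$ of its non-empty open semistable part.

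\emph{Proof of (i).} We use Zariski's connectedness theorem: a proper dominant map from an irreducible complex variety to a normal one, whose general fibre is connected, has all fibres connected. For $p<q$ it applies to $h$, by Lemma \ref{irred} and (iv).

Let $p=q$. Replacing $V$ by $V^\dagger$, we may assume $M\le2p(g-1)$. For $p=1$, each $\CF(a,D)$ is $\Pic^{d_1}\Sigma$. The fibre over $0$ is $\Pic^{d_1}\Sigma\times S^M\Sigma$ if $d_1>d_2$, and $\Pic^{d_1}\Sigma\times\Pic^{d_2}\Sigma$ if $d_1=d_2$. For $p\ge2$, put
\[\CB=\{(a,D)\in\CA\times S^M\Sigma:\ a_p\in H^0(\Sigma,K^{2p}(-D))\}.\]
As in \cite{Sc}, this is a vector bundle over $S^M\Sigma$, since $\deg K^{2p}(-D)>2g-2$. Let $\Gamma\subset\CM\times_\CA\CB$ be the closure of the graph of $(h,[\det\gamma])$ over $\{a_p\neq0\}$. By Lemma \ref{irred}, $\Gamma$ is irreducible and the proper map $\Gamma\to\CM$ is surjective.

The map $\Gamma\to\CB$ is proper and its general fibre is a Jacobian. So all its fibres are non-empty and connected. For $a_p\neq0$ these fibres are the $\CF(a,D)$. For $a_p=0$, the preimage in $\Gamma$ of the connected set $\{a\}\times S^M\Sigma$ is connected, and it maps onto $h^{-1}(a)$.
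\end{proof}

The hypothesis $a_p\neq0$ cannot be dropped from the statements on dimension. Replacing $V$ by $V^\dagger$ changes $M$ to $4p(g-1)-M$, so the next proposition applies to every Toledo invariant.

\begin{proposition}\label{degenerate}
Let $p=q\ge2$, $a_p=0$ and $M<(4p-2)(g-1)$. Then $\dim h^{-1}(a)\ge\gs+M$, with equality if $M<2g-2$.
\end{proposition}

\begin{proof}
For the inequality, semicontinuity lets us take $a$ general with $a_p=0$. Then $\bar S$ is the union of $Z$ and a smooth irreducible curve, meeting in $n=4(p-1)(g-1)$ nodes. Choose a line bundle $E$ on $\bar S$ and an effective divisor $D$ of degree $M$ on $Z$ avoiding the nodes. Put $W_1=\pi_*E$ and $W_2=\pi_*(E(D))K^{-1}$. Let $\gamma$ be the inclusion and $\beta=\xi\gamma^{-1}$, which is regular because $\xi$ vanishes on $Z$. This gives $\gs+M$ parameters.

Let $L_1=E|_Z$ and $L_2=L_1(D)K^{-1}$. There are four non-zero proper saturated subobjects. Two are $L_2$ and $L_1\oplus L_2$ twisted down by the nodes, and two are the kernels of $V\to L_1$ and $V\to L_1\oplus L_2$. So $V$ is stable if both $\deg L_i$ lie in the open interval $(\mu,\mu+n)$. The degree of $L_1$ is at our disposal, and $\deg L_2-\deg L_1=M-2g+2$. This difference has absolute value at most $n-2$, or else equals $n-1$. In the second case $M$ is odd, so $\mu\notin\mathbb Z$. In both cases the condition can be met.

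Now let $M<2g-2$. A semistable object satisfies $\tau\le(2g-2)\rk\gamma$ \cite[\S3.4]{BGG}, so $\det\gamma\neq0$. Fix $D=[\det\gamma]$, and choose $b$ in the non-zero space $H^0(\Sigma,K^2(-D))$ with $f(b)\neq0$. The substitution $\beta\mapsto\beta-b\gamma^{-1}$ identifies the stack of objects with invariants $(a,D)$ with some $\FF(a',D)$, where $a'_p=f(b)\neq0$. Here $e(a',D)=0$ because $\deg D<2g-2$. The same applies to each stable summand of a polystable object. As in Proposition \ref{dimension}, the points of $h^{-1}(a)$ with given $D$ therefore have dimension at most $\gs$, and $D$ depends on $M$ parameters.
\end{proof}

\begin{remark}
For $p<q$, flatness can fail when $a_p=0$. Take $(p,q)=(1,2)$ and $(d_1,d_2)=(0,-1)$. The objects with $W_2$ stable, $\beta=0$ and $\gamma\neq0$ are stable, and they depend on at least $g+(4g-3)+(2g-4)=7g-7$ parameters. For $g\ge3$ this exceeds the dimension $6g-5$ of the general fibre.
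\end{remark}

\section{\texorpdfstring{SPECTRAL DATA FOR $SU(p,q)$}{Spectral data for SU(p,q)}}\label{su}

Let $d_1+d_2=0$ and $(p,q)\neq(1,1)$. The moduli space $\CM_0$ of $SU(p,q)$-Higgs bundles is the subspace of $\CM$ where $\det W_1\otimes\det W_2$ is trivial.

\begin{proposition}
If $p<q$, the map $\CM_0\to\CA$ has connected fibres and is flat over $\{a_p\neq0\}$.

If $p=q$ and $a_p\neq0$, the connected components of the fibre over $a$ correspond to pairs consisting of a divisor $0\le D\le[a_p]$ of degree $M$ and a square root of $K^p(-D)$. They have dimension $\gs-g+e(a,D)$.

If $p=q$ and $a_p=0$, the fibre is connected unless $|\tau|=2p(g-1)$, when it has $2^{2g}$ components.
\end{proposition}

\begin{proof}
Tensor product gives a finite \'etale cover $\CM_0\times\Pic^0\Sigma\to\CM$ preserving $a$ and $D$. Tensoring also identifies the fibres of $\det W_1$ on $\CF(a,D)$ with one another. So flatness and the dimension formula follow from Theorem \ref{main}.

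For $p<q$, fixing $E$ and $\det W_1\otimes\det W_2$ on the dense stratum $T=0$ amounts to fixing $\det U$. Bundles of fixed determinant form an irreducible stack. So the general fibre of $\CM\to\CA\times\Pic^0\Sigma$ is irreducible, and all fibres are connected.

For $p=q$, assume as before that $M\le2p(g-1)$, and map $\Gamma$ to $\CB\times\Pic^{d_1}\Sigma$ using $\det W_1$. The general fibre is a translate of the kernel of the norm map $\Pic^0\bar S\to\Pic^0\Sigma$. This kernel is connected because pullback to $\bar S$ is injective on $\Pic^0\Sigma$ \cite{BNR}. Hence all fibres are non-empty and connected. On $\Gamma$, the condition defining $\CM_0$ reads $(\det W_1)^2\cong K^p(-D)$, which gives the case $a_p\neq0$. For $a_p=0$, the solutions $(D,\det W_1)$ form a $2^{2g}$-fold cover of $S^M\Sigma$. It is connected when $M>0$, since $\pi_1(S^M\Sigma)$ surjects onto $\pi_1(\Pic^M\Sigma)$, and it consists of $2^{2g}$ points when $M=0$.
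\end{proof}

\end{document}
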